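\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\1{{\bf 1}}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\bR{\mathbf R}
\def\He{\mathrm{He}}
\def\Ap{\mathrm{Ap}}
\def\diag{\operatorname{diag}}
\def\vep{\varepsilon}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}

\begin{document}

\title{Scaling transition for functions of long-range dependent\\ Gaussian random fields in arbitrary dimension}
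\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all partial sums limits of $G(X)$, where $G$ is square integrable and $X$ is a long-range dependent Gaussian random field on $\Z^\nu$ whose spectral density, or covariance function, is asymptotically homogeneous under a diagonalizable scaling. The dimension, the exponents, the directions of anisotropy and the growth rates of the sides of the rectangles are arbitrary, and all critical cases are included. One inequality decides whether the limit is Gaussian. Under the spectral assumption the convergence is functional, with no additional moment condition.
\end{abstract}

{\small\noindent {\it Keywords:} scaling transition; long-range dependence; Gaussian random field; Hermite rank; oblique dependence axes; fractional Brownian sheet}

\section{Introduction}

Let $Y=\{Y(t);\,t\in\Z^\nu\}$ be a stationary zero-mean random field (RF). For $N=(N_1,\dots,N_\nu)\in[1,\infty)^\nu$ consider the partial sums
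\begin{equation}\label{SN}
S_N(x):=\sum_{t\in\Z^\nu:\ 1\le t_j\le N_jx_j,\ 1\le j\le\nu}Y(t),\qquad x\in[0,\infty)^\nu .
\end{equation}
A {\it scaling limit} of $Y$ is a nontrivial limit of normalized sums $d_N^{-1}S_N$ when all $N_j\to\infty$. Under long-range dependence (LRD) it may depend on the relative growth of the sides. For $\nu=2$ and $N=(\lambda,\lambda^\gamma)$, $Y$ is said to exhibit {\it scaling transition} at $\gamma_0$ \cite{ps2016} if it has one scaling limit $V_+$ for all $\gamma>\gamma_0$, another one $V_-$ for all $\gamma<\gamma_0$, and $V_+$ is not a multiple of $V_-$ in distribution.

Puplinskait\.e and Surgailis \cite[Thm.~3.1]{ps2015} proved that a Gaussian RF on $\Z^2$ with spectral density
\begin{equation}\label{fI}
f(u)=g(u)\big(|u_1|^2+c|u_2|^{2H_2/H_1}\big)^{-H_1/2},\qquad 1/H_1+1/H_2>1,\quad H_1,H_2\neq1,
\end{equation}
with $g$ bounded, and continuous and positive at $0$, exhibits scaling transition at $\gamma_0=H_1/H_2$. They pointed to several extensions: the values $H_i=1$, oblique axes of anisotropy, nonlinear functions, non-Gaussian moving averages, and dimensions $\nu>2$.

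These directions have since been studied one or two at a time. Surgailis \cite{sur2023} settled the case $H_i=1$ for linear RFs on $\Z^2$. Pilipauskait\.e and Surgailis \cite{pils2017} treated nonlinear functions of moving averages on $\Z^2$ with anisotropy along the coordinate axes, leaving the boundary cases as a conjecture. Surgailis \cite{sur2019} described the limits of linear RFs on $\Z^3$, and Bierm\'e, Durieu and Wang \cite{bdw2017} those of a random graph model on $\Z^\nu$, again with anisotropy along the coordinate axes. Oblique axes were treated for linear RFs on $\Z^2$ in \cite{pils2021}, where the nonlinear and the higher-dimensional oblique cases are posed as open problems. Nonlinear functionals over product domains are studied in \cite{lmnp2024,lmnp2026} for other covariance classes, such as the separable and Gneiting ones.

The present paper treats all these extensions together. We take $Y=G(X)$, where $G$ has Hermite rank $m$ and $X$ is a Gaussian RF on $\Z^\nu$. The model example is a spectral density
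\begin{equation}\label{model}
f(u)\sim\Big(\sum_{i=1}^\nu|b_i\cdot u|^{H_i}\Big)^{-1}\quad(u\to0),\qquad Q:=\sum_{i=1}^\nu\frac1{H_i}>1,
\end{equation}
with any basis $b_1,\dots,b_\nu$ of $\R^\nu$. An analogous assumption on the covariance is allowed instead.

Our main result, Theorem \ref{main}, gives the scaling limits of $G(X)$ along all sequences of rectangles. An elimination procedure attaches to the $j$th side an exponent $\alpha_j$, which is one of the numbers $1/H_i$, and a scale $T_j=N_j^{1/\alpha_j}$. One adds the $\alpha_j$ in order of increasing scale until the sum reaches $Q-m(Q-1)$. Smaller scales produce invariant increments, and larger scales produce independent increments. An exact hit produces a logarithm in the normalization. The limit is non-Gaussian if and only if $m\ge2$ and
\begin{equation}\label{crit}
m(Q-1)<\sum_{j:\ T_j\asymp\max_iT_i}\alpha_j .
\end{equation}

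Corollary \ref{cor} specializes this to power growth of the sides. For axes in general position, the limit for distinct growth exponents depends only on their order. This confirms the expectation in \cite{pils2021} that oblique axes simplify the picture. Proposition \ref{appell} extends the LRD part of the theorem to polynomials of non-Gaussian moving averages, and includes the boundary cases conjectured in \cite{pils2017}. Remark \ref{limits} lists what is not covered.

The division of coordinates into three groups appears in \cite{bdw2017}, and rescaling the variance integral is the method of \cite{ps2015,pils2017}. The noncentral part of our proof adapts \cite{dm1979,taq1979}, and the central part uses the fourth moment theorem. What makes the general case tractable is a reduction of oblique axes to coordinate axes (Lemma \ref{basis}), together with a norm bound for Toeplitz matrices that is uniform in the shape of the rectangle (Lemma \ref{key}).

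\medskip
{\it Notation.} Constants $C,c>0$ may change from line to line and do not depend on $N$; $a\asymp b$ means $ca\le b\le Ca$. We put $\Pi:=[-\pi,\pi]$, $\R^\nu_0:=\R^\nu\setminus\{0\}$, and $s^{A}:=\exp(A\log s)$ for a matrix $A$. The standard basis is $e_1,\dots,e_\nu$; $\R^I$ is the span of $e_j$, $j\in I$; $z_I$ is the projection of $z$ on $\R^I$. Further, $\hat\phi(v):=\int\e^{\i v\cdot x}\phi(x)\d x$ and $\phi^\star(x):=\int\phi(x+x')\phi(x')\d x'$. The Hermite polynomials are $\He_k$, and $\int''$ is the multiple Wiener--It\^o integral. The fractional Brownian sheet $B_{\cH_1,\dots,\cH_\nu}$, $0<\cH_j\le1$, is the zero-mean Gaussian RF with covariance $\prod_j\frac12(x_j^{2\cH_j}+y_j^{2\cH_j}-|x_j-y_j|^{2\cH_j})$.

\section{Assumptions and scaling regimes}

Let $X$ be a stationary RF on $\Z^\nu$, $\nu\ge1$, with zero mean, unit variance and covariance function $r$. Let $\cE$ be a matrix, diagonalizable over $\R$, with eigenvalues $1/H_1,\dots,1/H_\nu>0$, and let
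$$
Q:=\operatorname{tr}\cE>1,\qquad \beta:=Q-1,\qquad \theta_k:=Q-k\beta\quad(k\ge1).
$$
We always assume one of the following two conditions.

\begin{itemize}
\item[(S)] $r(t)=\int_{\Pi^\nu}\e^{\i t\cdot u}f(u)\d u$, where $f$ is even, bounded outside each neighbourhood of $0$, and $f(u)\sim h(u)$ as $u\to0$. Here $h$ is positive and continuous on $\R^\nu_0$, and $h(s^{-\cE}u)=s\,h(u)$ for $s>0$.
\item[(C)] $r(t)\sim R(t)$ as $|t|\to\infty$. Here $R$ is positive and continuous on $\R^\nu_0$, and $R(s^{\cE^\top}t)=s^{-\beta}R(t)$ for $s>0$.
\end{itemize}
Both $h$ and $R$ are necessarily even. Under (S) we extend $f$ by zero to $\R^\nu$.

\begin{example}\label{ex}
Up to normalization of the variance, (S) covers \eqref{fI}, with $\cE=\diag(1/H_1,1/H_2)$, and \eqref{model}, with $\cE^\top b_i=b_i/H_i$. Condition (C) holds for a moving average
\begin{equation}\label{MA}
X(t)=\sum_{s\in\Z^\nu}a(t-s)\vep(s)
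\end{equation}
of standardized i.i.d.\ variables if $a(t)\sim a_\infty(t)$ as $|t|\to\infty$, where $a_\infty$ is positive and continuous on $\R_0^\nu$ and $a_\infty(s^{\cE^\top}t)=s^{1/2-Q}a_\infty(t)$. Then $R=a_\infty^\star$, as one sees by applying the proof of Lemma \ref{conv}(i), at infinity, to $r(t)=\int a(\lceil y\rceil)a(\lceil y+t\rceil)\d y$. An instance is $a_\infty(t)=c(\sum_i|b_i'\cdot t|^{q_i})^{-1}$ with a basis $(b_i')$ and $1<\sum_i1/q_i<2$. In this case $H_i=2q_i(\sum_j1/q_j-1)$.
\end{example}

Number the coordinates so that $N_1\le\dots\le N_\nu$. This ordering is used only in the following construction; in examples we return to the original labels. Decompose a vector $p\ne0$ along the eigenspaces of $\cE$. Let $\alpha(p)$ be the largest eigenvalue whose component is nonzero, and let $p^\circ$ be that component. For each $j$ choose
\begin{equation}\label{pj}
p_j\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})\quad\text{with the least possible value }\ \alpha_j:=\alpha(p_j).
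\end{equation}
Let $P$ and $P^\circ$ be the matrices with columns $p_j$ and $p_j^\circ$. Thus $P$ is upper triangular with unit diagonal. If $\cE$ is diagonal, one can take $P=P^\circ=I$. Put
$$
A:=\diag(\alpha_1,\dots,\alpha_\nu),\qquad \alpha_I:=\sum_{j\in I}\alpha_j,\qquad \rho(w):=\max_j|w_j|^{1/\alpha_j}.
$$
The next lemma rests on the classical fact (Bruhat decomposition) that two flags have a common adapted basis.

\begin{lemma}\label{basis}
$P^\circ$ is invertible and $(\alpha_j)$ is a permutation of $(1/H_i)$. The functions $h^\circ(w):=h(P^\circ w)$ and $R^\circ(y):=R((P^\circ)^{-\top}y)$ satisfy $h^\circ(s^Aw)=s^{-1}h^\circ(w)$ and $R^\circ(s^Ay)=s^{-\beta}R^\circ(y)$. Under {\rm(S)} and {\rm(C)} respectively,
\begin{equation}\label{reduce}
f(Pw)\sim h^\circ(w)\quad(w\to0),\qquad r(\lceil P^{-\top}y\rceil)\sim R^\circ(y)\quad(|y|\to\infty).
\end{equation}
\end{lemma}

\noindent{\it Proof.} If the $p_i^\circ$ were dependent, there would be a relation $p_j^\circ+\sum_{i<j}c_ip_i^\circ=0$ involving only indices with $\alpha_i=\alpha_j$. Then $\alpha(p_j+\sum_{i<j}c_ip_i)<\alpha_j$, contradicting \eqref{pj}. So $P^\circ$ is invertible and $\cE P^\circ=P^\circ A$. This gives the claims about $(\alpha_j)$ and homogeneity.

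By the definition of $p_j^\circ$, $P(s):=s^{\cE}Ps^{-A}\to P^\circ$ as $s\to\infty$. With $s=1/\rho(w)$ we have $h(Pw)=s\,h(P(s)s^Aw)$ and $h^\circ(w)=s\,h(P^\circ s^Aw)$. Since $s^Aw$ lies in the compact set $\{\rho=1\}$, the first relation in \eqref{reduce} follows. For the second, take $s=\rho(y)$ and write $R(P^{-\top}y)=s^{-\beta}R(P(s)^{-\top}s^{-A}y)$. A bounded shift of $y$ changes $s^{-A}y$ by $o(1)$. \hfill$\Box$

\medskip
Put $\Lambda:=\diag(N_1,\dots,N_\nu)$, $\bar N:=N_1\cdots N_\nu$ and $T_j:=N_j^{1/\alpha_j}$.

\begin{definition}
A sequence of vectors $N$ with $N_1\le\dots\le N_\nu$ and $N_1\to\infty$ is {\it regular} if all ratios $N_i/N_j$ and $T_i/T_j$ have limits in $[0,\infty]$.
\end{definition}

Every sequence with $\min_jN_j\to\infty$ has a subsequence that is regular after renumbering the coordinates. The family $N_j=\lambda^{\gamma_j}$, $\lambda\to\infty$, is itself regular after renumbering. All limits below are taken along a regular sequence. Since $P$ is upper triangular,
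$$
P_N:=\Lambda P\Lambda^{-1}\to P_\infty,\qquad\det P_\infty=1,
$$
and $P_\infty=I$ if $N_i/N_j\to0$ for all $i<j$. Define
\begin{equation}\label{Mk}
\omega_k(s):=s^{-k\beta}\prod_{j=1}^\nu\min(1,s^{\alpha_j}/N_j),\qquad M_k:=\int_1^\infty\omega_k(s)\frac{\d s}s .
\end{equation}
Fix $m\ge1$. Group the indices into classes on which $T_i\asymp T_j$, and add up the $\alpha_j$ class by class in order of increasing scale. Since $\theta_m<Q$, exactly one of three regimes occurs.

\begin{itemize}
\item[(R1)] There is a class $I_0$ such that $\alpha_{I_-}<\theta_m<\alpha_{I_-}+\alpha_{I_0}$. Here $I_-$ and $I_+$ are the unions of the classes below and above $I_0$, and may be empty. We put $T:=\max_{j\in I_0}T_j$, $\tau_j:=\lim T_j/T$,
$$
D:=\diag(\min(1,\tau_j^{\alpha_j})),\qquad D':=\diag(\1(j\notin I_+)),\qquad d_N^2:=\bar N^2\omega_m(T).
$$
\item[(R2)] The indices split into sets $I_-,I_+$ with $\alpha_{I_-}=\theta_m$ and $T^+/T^-\to\infty$, where $T^-:=\max_{I_-}T_j$ and $T^+:=\min_{I_+}T_j$. This includes $\theta_m=0$, with $I_-=\emptyset$ and $T^-:=1$. We put $I_0:=\emptyset$ and
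$$
d_N^2:=\bar N^2\log(T^+/T^-)\big/\textstyle\prod_{j\in I_+}N_j .
$$
\item[(R3)] $\theta_m<0$. We put $d_N^2:=\bar N$.
\end{itemize}

The slope of $\log\omega_m$ as a function of $\log s$ is $\sum_{j:T_j>s}\alpha_j-m\beta$. In (R1) it is positive for $s<\min_{I_0}T_j$ and negative for $s>T$. In (R2) it vanishes exactly on $(T^-,T^+)$, where $\omega_m=1/\prod_{I_+}N_j$. Also $\omega_m(s)\le s^{\theta_m}/\bar N$, with equality for $s\le\min_jT_j$. Consequently,
\begin{equation}\label{dN}
d_N^2\asymp\bar N^2M_m\ \text{ in all regimes},\qquad d_N^2/\bar N\to\infty\ \text{ if }\theta_m\ge0 .
\end{equation}

\section{Main results}

Let $\cL$ be the linear span of the indicators $\1_{(0,x]}$ of rectangles. For $\phi\in\cL$ put $\phi_N(t):=\phi(\Lambda^{-1}t)$ and
$$
\psi(y):=\phi(P_\infty^{-\top}y),\qquad\bar\psi:=\int_{\R^{I_-}}\psi\,\d y_{I_-}.
$$
Let $h_k$ be the $k$-fold convolution of $h^\circ$; it is finite on $\R^\nu_0$ when $\theta_k>0$, by Lemma \ref{conv}. In regime (R1) define
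\begin{equation}\label{G1}
\Gamma_m(\phi):=\begin{cases}
\int_{\R^\nu}|\hat\phi(P_\infty Dz)|^2\,h_m(D'z)\,\d z&\text{under (S)},\\[2pt]
\int_{\R^\nu}\phi^\star(P_\infty^{-\top}D'z)\,R^\circ(Dz)^m\,\d z&\text{under (C)}.
\end{cases}
\end{equation}
In regime (R2) define
\begin{equation}\label{G2}
\Gamma_m(\phi):=\kappa\int_{\R^{I_+}}\bar\psi(y)^2\,\d y .
\end{equation}
To specify $\kappa>0$, write $\langle g\rangle_I$ for the integral of $g$ over $\{z\in\R^I:1<\rho(z)\le\e\}$. Under (S), $\kappa=(2\pi)^{|I_+|}\langle h_m\rangle_{I_-}$ if $\theta_m>0$, and $\kappa=(2\pi)^\nu\langle h_{m-1}h^\circ\rangle_{I_+}$ if $\theta_m=0$. Under (C), $\kappa=\langle(R^\circ)^m\rangle_{I_+}$.

Fix $L>0$, and let $\bR_k$ be the positive semidefinite matrix $(r(t-t')^k)$ indexed by $t,t'\in\Z^\nu\cap\Lambda(0,L]^\nu$. We always take $L$ so large that $\phi$ vanishes outside $(0,L]^\nu$. The following lemma is proved in sec.~4.

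\begin{lemma}\label{key}
{\rm(i)} For each $k\ge1$ the operator norm satisfies $\|\bR_k\|\le C\bar NM_k$.

{\rm(ii)} If $\theta_m\ge0$ and $\phi\in\cL$, then $d_N^{-2}\langle\phi_N,\bR_m\phi_N\rangle\to\Gamma_m(\phi)<\infty$.

{\rm(iii)} If $\theta_m<0$, then $\sum_t|r(t)|^m<\infty$ and $\sum_tr(t)^m>0$.
\end{lemma}

We call {\it noncentral} the case in which $m\ge2$, (R1) holds and $I_+=\emptyset$. Equivalently, $m\ge2$ and \eqref{crit} holds. In this case $\alpha_{I_-}<\theta_m<\theta_1$, so (R1) also holds for rank $1$, with the same sets. Hence $\Gamma_1$ is the variance form of a generalized stationary Gaussian RF. Under (S) its spectral measure $\mu$ is the image of $h^\circ(z)\d z$ under $P_\infty D$. Under (C), $\mu$ is the spectral measure of the covariance function
$$
R_\infty(x):=R^\circ(DP_\infty^\top x).
$$
By homogeneity $\mu$ has no atoms. Let $Z$ be the corresponding Gaussian random spectral measure and put
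\begin{equation}\label{Vm}
V_m(\phi):=\int''\hat\phi(v_1+\dots+v_m)\,Z(\d v_1)\cdots Z(\d v_m).
\end{equation}
Step 3 of the proof of Theorem \ref{main} shows that \eqref{Vm} is well defined and has variance $m!\,\Gamma_m(\phi)$. In all other cases with $\theta_m\ge0$, let $V_m(\phi)$, $\phi\in\cL$, be the zero-mean linear Gaussian family with variance $m!\,\Gamma_m(\phi)$. We write $V_m(x):=V_m(\1_{(0,x]})$. The increment of $V_m$ on a rectangle $K$ is $V_m(\1_K)$.

\begin{proposition}\label{prop}
Let $\theta_m\ge0$.

{\rm(i)} $V_m(x)$ has positive variance for $x\in(0,\infty)^\nu$. It is non-Gaussian exactly in the noncentral case.

{\rm(ii)} The increment of $V_m$ on a rectangle does not change when the rectangle is shifted by a vector in $P_\infty^{-\top}\R^{I_-}$. The increments on two rectangles separated by a hyperplane with normal in $P_\infty\R^{I_+}$ are independent.

{\rm(iii)} Let $P_\infty=I$ and let $I_0$ be empty or equal to $\{\ell\}$. Put
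$$
\cH_j:=1\ \ (j\in I_-),\qquad\cH_j:=\tfrac12\ \ (j\in I_+),\qquad\cH_\ell:=\tfrac12+\frac{\theta_m-\alpha_{I_-}}{2\alpha_\ell}.
$$
Up to a positive constant, $V_m$ is $B_{\cH_1,\dots,\cH_\nu}$, except in the noncentral case. In that case it is $\big(\prod_{j\ne\ell}x_j\big)Z_{m,\cH_\ell}(x_\ell)$, where $Z_{m,\cH}$ is the Hermite process of order $m$ and index $\cH$.
\end{proposition}

\noindent{\it Proof.} (i) For $\phi=\1_{(0,x]}$ we have $\hat\phi(0)>0$, $\phi^\star\ge0$ and $\phi^\star(0)>0$, so $\Gamma_m(\phi)>0$. A nonzero element of a Wiener chaos of order $m\ge2$ is not Gaussian \cite{np2005}.

(ii) Note that $\hat\psi(z)=\hat\phi(P_\infty z)$ and $\psi^\star(z)=\phi^\star(P_\infty^{-\top}z)$. By the Plancherel and Fubini theorems, \eqref{G1} takes the form
\begin{equation}\label{slice}
\Gamma_m(\phi)=\int_{\R^{I_+}}\Gamma^0\big(\bar\psi(\cdot,y)\big)\,\d y,
\end{equation}
where $\Gamma^0$ is a quadratic form on functions on $\R^{I_0}$. Under (S) and (C) respectively, $\Gamma^0(\xi)$ equals
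$$
(2\pi)^{|I_+|}\int_{\R^{I_0}}|\hat\xi(Dz)|^2\int_{\R^{I_-}}h_m(z+z')\,\d z'\d z
\qquad\text{and}\qquad
\int_{\R^{I_0}}\xi^\star(z)\int_{\R^{I_+}}R^\circ(Dz+z')^m\,\d z'\d z .
$$
Formula \eqref{G2} is also of the form \eqref{slice}. The shifts in (ii) do not change $\bar\psi$, which gives the first claim. For rectangles separated as in (ii), one of the two functions $\bar\psi(\cdot,y)$ vanishes for a.e.\ $y\in\R^{I_+}$. So the increments are uncorrelated, and $V_m$ is Gaussian because $I_+\ne\emptyset$.

(iii) If $I_0=\emptyset$, the claim is \eqref{G2}. If $I_0=\{\ell\}$, homogeneity shows that the two inner integrals above are $c|z|^{1-2\cH_\ell}$ and $c|z|^{2\cH_\ell-2}$. These are the spectral density and the covariance of fractional Gaussian noise. In the noncentral case the same computation for rank $1$ shows that $\mu$ lives on the $\ell$th axis, with density $c|v|^{\beta/\alpha_\ell-1}$. Since $m\beta/\alpha_\ell=2-2\cH_\ell$, \eqref{Vm} is then the representation of the Hermite process in \cite{dm1979,taq1979}. \hfill$\Box$

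\begin{theorem}\label{main}
Let $X$ be a Gaussian RF on $\Z^\nu$ satisfying {\rm(S)} or {\rm(C)}. Let $G=\sum_{k\ge m}c_k\He_k$ with $m\ge1$, $c_m\neq0$ and $\E G(X(0))^2<\infty$, and let $S_N$ be the sums \eqref{SN} of $Y=G(X)$. Then along every regular sequence
\begin{equation}\label{conv0}
d_N^{-1}S_N(x)\ \limfdd\ \begin{cases}c_mV_m(x),&m(Q-1)\le Q,\\ \sigma_GB_{1/2,\dots,1/2}(x),&m(Q-1)>Q,\end{cases}
\end{equation}
where $\sigma_G^2:=\sum_t\operatorname{Cov}(Y(0),Y(t))\in(0,\infty)$. The limit is non-Gaussian if and only if $m\ge2$ and \eqref{crit} holds. Under {\rm(S)}, the convergence holds in the Skorohod space $D([0,1]^\nu)$ and the limit is continuous.
\end{theorem}

\begin{remark}
Take \eqref{fI}, $G(x)=x$, $N=(\lambda,\lambda^\gamma)$ and $\gamma>H_1/H_2$. If $H_1<1$, then $I_0=\{1\}$ and $I_+=\{2\}$. If $H_1>1$, then $I_-=\{1\}$ and $I_0=\{2\}$. Proposition \ref{prop}(iii) gives the limits $B_{(1+H_1)/2,1/2}$ and $B_{1,(1+H_2-H_2/H_1)/2}$ of \cite{ps2015}. If $H_1=1$ we are in (R2) and get the limit $B_{1,1/2}$ of \cite{sur2023}. For $\nu=1$ the three regimes are those of \cite{dm1979,taq1979,bm1983}. For $\nu=1$, functional convergence in regime (R3) was proved in \cite{nn2020} under a moment of order $p>2$, and a version under finite variance is due to Ben Hariz \cite{bh2026}.
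\end{remark}

\noindent{\it Proof of Theorem \ref{main}.} For \eqref{conv0} it suffices, by the Cram\'er--Wold device, to fix $\phi\in\cL$ and study $\sum_{k\ge m}c_kU_k$. Here
$$
U_k:=\sum_t\phi_N(t)\He_k(X(t)),\qquad \E U_k^2=k!\,\langle\phi_N,\bR_k\phi_N\rangle,
$$
and the $U_k$ are orthogonal. For $k>l$, the entrywise product of $\|\bR_l\|I-\bR_l$ and $\bR_{k-l}$ is positive semidefinite by Schur's theorem. Hence
\begin{equation}\label{schur}
\|\bR_k\|\le\|\bR_l\|,\qquad k\ge l .
\end{equation}

{\it Step 1: reduction.} Let $\theta_m\ge0$. Splitting the integral \eqref{Mk} at $s=K$ gives $M_{m+1}\le C_K/\bar N+K^{-\beta}M_m$. So $M_{m+1}=o(M_m)$ by \eqref{dN}. By \eqref{schur} and Lemma \ref{key}(i),
$$
\sum_{k>m}c_k^2\,\E U_k^2\le C\bar N^2M_{m+1}=o(d_N^2).
$$
Thus only $U_m$ matters, and $d_N^{-2}\E U_m^2\to m!\,\Gamma_m(\phi)$ by Lemma \ref{key}(ii). This proves \eqref{conv0} for $m=1$.

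Let $\theta_m<0$. By Lemma \ref{key}(iii) and dominated convergence, $\E U_k^2/\bar N\to k!\sum_tr(t)^k\int\phi^2$ for each $k\ge m$. In particular $\sum_tr(t)^k\ge0$, so $0<\sigma_G^2<\infty$. By \eqref{schur}, $\sum_{k>n}c_k^2\E U_k^2\le C\bar N\sum_{k>n}c_k^2k!$. It therefore suffices to prove that finitely many $U_k/d_N$ are jointly asymptotically normal.

\smallskip
{\it Step 2: the central case.} Let $m\ge2$ and assume that we are not in the noncentral case. Take $k=m$ if $\theta_m\ge0$, and any $k\ge m$ if $\theta_m<0$. Put $T_*:=\max_jT_j$. We claim that
\begin{equation}\label{gain}
M_kT_*^{k\beta}\to\infty .
\end{equation}
In (R1) we have $I_+\neq\emptyset$, so $\omega_m(T)T_*^{m\beta}\ge(T_*/T)^{m\beta-\alpha_{I_+}}\to\infty$. In (R2) we have $\prod_{I_+}N_j\le T_*^{m\beta}$, so $M_mT_*^{m\beta}\ge\log(T^+/T^-)$. In (R3), $M_k\ge c/\bar N\ge cT_*^{-Q}$ and $k\beta>Q$. This proves \eqref{gain}.

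The product in \eqref{Mk} is at most $\min(1,(s/T_*)^{\delta})$, where $\delta:=\min_j\alpha_j$. Let $1\le l<k$ and $\epsilon>0$. H\"older's inequality on $[1,\epsilon T_*]$ gives
$$
M_l\le M_k^{l/k}(\epsilon^\delta/\delta)^{1-l/k}+C(\epsilon T_*)^{-l\beta}.
$$
With \eqref{gain} this yields $M_l=o(M_k^{l/k})$. Hence $M_lM_{k-l}=o(M_k)$.

Write $X(t)=I_1(\eta_t)$ for an isonormal process. Then $U_k=I_k(g)$ with $g=\sum_t\phi_N(t)\eta_t^{\otimes k}$. Let $F$ be the diagonal matrix with entries $\phi_N(t)$. The contractions of $g$ satisfy
$$
\|g\otimes_lg\|^2=\operatorname{tr}\big[(F\bR_lF\,\bR_{k-l})^2\big]\le\|F\bR_lF\|\,\|\bR_{k-l}\|\operatorname{tr}(F\bR_lF\,\bR_{k-l}),
$$
because $F\bR_lF$ and $\bR_{k-l}$ are positive semidefinite. The last trace equals $\langle\phi_N,\bR_k\phi_N\rangle$. By Lemma \ref{key}(i),
$$
\|g\otimes_lg\|^2\le C\bar N^4M_lM_{k-l}M_k=o(\bar N^4M_k^2)=o(d_N^4).
$$
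The fourth moment theorem \cite{np2005,pt2005} states that finitely many multiple integrals of distinct fixed orders converge jointly to independent normal variables, provided their variances converge and all contractions $g\otimes_lg$, $1\le l<k$, tend to zero. This proves \eqref{conv0} in the central case.

\smallskip
{\it Step 3: the noncentral case.} Here $D'=I$, $d_N=\bar NT^{-m\beta/2}$ and $D_N:=\Lambda T^{-A}\to D$. Put
\begin{equation}\label{Phi}
\Phi_N(v):=\bar N^{-1}\sum_t\phi_N(t)\e^{\i v\cdot\Lambda^{-1}t},
\end{equation}
so that $\Phi_N\to\hat\phi$ locally uniformly.

Assume (S). In the spectral representation of $U_m$ substitute $u_i=PT^{-A}z_i$. Then $U_m/d_N$ has the law of the $m$-tuple integral, with respect to complex white noise on $\R^\nu$, of the kernel
$$
\Phi_N\big(P_ND_N(z_1+\dots+z_m)\big)\prod_{i=1}^m\big(T^{-1}f(PT^{-A}z_i)\big)^{1/2}.
$$
By \eqref{reduce} this kernel converges a.e.\ to $\hat\phi(P_\infty D(z_1+\dots+z_m))\prod_ih^\circ(z_i)^{1/2}$. By Lemma \ref{key}(ii) its squared $L^2$ norm converges to $\Gamma_m(\phi)$, which is the squared norm of the limit kernel. So the kernels converge in $L^2$. The integral of the limit kernel has the law of \eqref{Vm}, since $\mu$ is the image of $h^\circ(z)\d z$ under $P_\infty D$.

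Assume (C). Let $X_N(x):=T^{\beta/2}X(\lceil\Lambda x\rceil)$, with covariance $C_N(x,x')$. By \eqref{reduce}, $C_N(x,x')\to R_\infty(x-x')$ a.e., and $|C_N(x,x')|\le C\rho(z_{I_0})^{-\beta}$ with $z=P_N^\top(x-x')$. Since $m\beta<\alpha_{I_0}$, this bound is uniformly locally integrable to a power larger than $m$. Hence
\begin{equation}\label{Lm}
C_N(x,x')\to R_\infty(x-x')\quad\text{in }L^m_{\rm loc}(\R^{2\nu}).
\end{equation}
We use Wick powers of Gaussian variables, for which $\E[{:}\xi^m{:}\,{:}\zeta^m{:}]=m!(\E\xi\zeta)^m$. By \eqref{Lm}, $U_m/d_N$ differs by $o(1)$ in $L^2$ from $W_N:=\int\phi(x)\,{:}X_N(x)^m{:}\,\d x$. Let $W_N^\delta$ be obtained from $W_N$ by replacing $X_N(x)$ with its average over the cube of the grid $\delta\Z^\nu$ containing $x$. Define $W^\delta$ in the same way from the cube averages of the generalized RF with covariance $R_\infty$.

For fixed $\delta$, $W_N^\delta$ is a fixed polynomial in finitely many Gaussian variables and their variances. Their covariances converge, so $W_N^\delta\to W^\delta$ in law. Next, $\E(W_N-W_N^\delta)^2$ is a linear combination of integrals, against $\phi(x)\phi(x')$, of the $m$th powers of $C_N$ and of its cube averages in one or both variables. Cube averages converge in $L^m_{\rm loc}$ as $\delta\to0$. So \eqref{Lm} gives
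$$
\lim_{\delta\to0}\limsup_N\E(W_N-W_N^\delta)^2=0 .
$$
The same computation shows that $W^\delta$ is Cauchy in $L^2$ and that $\E(W^\delta)^2\to m!\,\Gamma_m(\phi)$. Finally, $W^\delta$ is an $m$-tuple integral with respect to $Z$ whose kernel tends pointwise to $\hat\phi(v_1+\dots+v_m)$. Thus $W^\delta\to V_m(\phi)$ in $L^2$. This completes the proof of \eqref{conv0}. The criterion \eqref{crit} follows from Proposition \ref{prop}(i).

\smallskip
{\it Step 4: tightness under {\rm(S)}.} We use a maximal inequality of M\'oricz \cite{mor1977}. Let $p>2$, and let $K$ range over the lattice rectangles inside a rectangle $K_0$. Then
\begin{equation}\label{max}
\Big\|\sum_{t\in K}\xi_t\Big\|_p\le b\,(\#K)^{1/2}\ \ \forall K\quad\Longrightarrow\quad\Big\|\max_K\Big|\sum_{t\in K}\xi_t\Big|\,\Big\|_p\le Cb\,(\#K_0)^{1/2}.
\end{equation}
Indeed, halve the $j$th side of $K_0$ $l_j$ times. The largest of the resulting block sums has $L^p$ norm at most $Cb(\#K_0)^{1/2}2^{(1/p-1/2)\sum_jl_j}$. Each $K$ is a disjoint union of at most $2^\nu$ blocks for each $(l_1,\dots,l_\nu)$, and \eqref{max} follows by summation.

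Hypercontractivity \cite[Cor.~2.8.14]{npbook} and \eqref{schur} give
\begin{equation}\label{hyp}
\Big\|\sum_{t\in K}\He_k(X(t))\Big\|_p^2\le(p-1)^kk!\,\|\bR_m\|\,\#K,\qquad k\ge m,
\end{equation}
where $\|\bR_m\|\le Cd_N^2/\bar N$. Let $G$ be a polynomial. For each direction, cover $[0,1]^\nu$ by $O(1/\delta)$ overlapping slabs of width $2\delta$, and apply \eqref{max} with $p=4$ to each slab. This shows that the $\delta$-modulus of continuity of $S_N/d_N$ has $L^4$ norm at most $C\delta^{1/4}$ once $\delta N_1\ge1$. So $S_N/d_N$ is tight, with continuous limit. A general $G$ is then handled by applying the bound
\begin{equation}\label{maxG}
\E\sup_{x\in[0,1]^\nu}S_N(x)^2\le Cd_N^2\,\E G(X(0))^2
\end{equation}
to the tail of its Hermite series. It remains to prove \eqref{maxG} for all $G$ of rank at least $m$, with $C$ independent of $G$.

Choose an integer $n$ with $f\ge c>0$ on $n^{-1}\Pi^\nu$. Then $r(nt)-\eta\1(t=0)$ is positive definite for some $\eta\in(0,1)$. It suffices to prove \eqref{maxG} for the sums over each of the $n^\nu$ cosets of $n\Z^\nu$. On one coset we can realize $X$ as $\sqrt{1-\eta}\,X'+\sqrt\eta\,\xi$, where $X'$ is a standardized Gaussian RF and $\xi$ is an independent i.i.d.\ standard normal RF. Put
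$$
Y'(t):=\E[Y(t)\mid X']=\sum_{k\ge m}c_k(1-\eta)^{k/2}\He_k(X'(t)).
$$
Given $X'$, the variables $Y(t)-Y'(t)$ are independent and centered. By Wichura's inequality \cite{wich1969}, the second moment of their maximal partial sum is at most $4^\nu$ times the sum of their variances. This is at most $C\bar N\E G(X(0))^2$, and $\bar N\le Cd_N^2$.

The covariance of $X'$ is $r/(1-\eta)$ off the diagonal, so its matrix $\bR_m'$ satisfies $\|\bR_m'\|\le(1-\eta)^{-m}\|\bR_m\|$. Choose $p>2$ with $(p-1)(1-\eta)<1$. By \eqref{hyp} for $X'$ and the Cauchy--Schwarz inequality in $k$,
$$
\Big\|\sum_{t\in K}Y'(t)\Big\|_p^2\le C\,\E G(X(0))^2\,\|\bR_m\|\,\#K .
$$
Now \eqref{max} gives \eqref{maxG}, and the theorem follows. \hfill$\Box$

\medskip
We turn to power growth of the sides. Let $b_1,\dots,b_\nu$ be a basis with $\cE^\top b_i=b_i/H_i$. We say that the axes are {\it in general position} if, with $H_1\le\dots\le H_\nu$, the matrix with rows $b_1,\dots,b_j$ has all $j\times j$ minors nonzero for every $j$.

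\begin{corollary}\label{cor}
Let $X$ and $G$ be as in Theorem \ref{main}, and let $N_j=\lambda^{\gamma_j}$ with $\gamma_j>0$.

{\rm(i)} The scaling limit exists for every $\gamma$, and there are finitely many such limits. We have $d_N=\lambda^{H(\gamma)}$, multiplied by $c(\log\lambda)^{1/2}$ in regime {\rm(R2)}, where
$$
2H(\gamma)=2\sum_j\gamma_j-\min_{y\ge0}\Big\{m(Q-1)y+\sum_j(\gamma_j-\alpha_jy)_+\Big\}.
$$

{\rm(ii)} Let the axes be in general position, $\theta_m>0$ and $\gamma_1<\dots<\gamma_\nu$. Let $\ell$ be the least index with $\sum_{j\le\ell}1/H_j\ge\theta_m$, and put $\cH:=\frac12+\frac12H_\ell(\theta_m-\sum_{j<\ell}1/H_j)$. Up to a constant, the limit is $B_{1,\dots,1,\cH,1/2,\dots,1/2}$ with $\cH$ in place $\ell$, unless $m\ge2$ and $m(Q-1)H_\nu<1$. In the latter case it is $x_1\cdots x_{\nu-1}Z_{m,\cH}(x_\nu)$.

{\rm(iii)} For $\nu=2$, $G(X)$ exhibits scaling transition if and only if $m(Q-1)<Q$. The transition point is $\gamma_0=\alpha(e_2)/\alpha(e_1)$. It equals $H_1/H_2$ if $\cE=\diag(1/H_1,1/H_2)$, and $1$ for axes in general position.
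\end{corollary}

\noindent{\it Proof.} (i) The limit depends only on the orderings, with ties, of $(\gamma_j)$ and of $(\gamma_j/\alpha_j)$. The formula expresses $\lambda^{2H(\gamma)}=\bar N^2\max_{s\ge1}\omega_m(s)$.

(ii) We have $\alpha(p)=\max\{1/H_i:b_i\cdot p\ne0\}$. General position allows us to choose a vector in $e_j+\operatorname{span}(e_1,\dots,e_{j-1})$ orthogonal to $b_1,\dots,b_{j-1}$. So $\alpha_j\le1/H_j$, and equality holds because $\sum_j\alpha_j=Q$. The scales $T_j=\lambda^{\gamma_jH_j}$ have strictly increasing exponents and $P_\infty=I$. Apply Proposition \ref{prop}(iii), noting that $\ell=\nu$ if and only if $m(Q-1)H_\nu<1$.

(iii) If $\theta_m\le0$, every limit is a multiple of the Brownian sheet. Let $\theta_m>0$ and $N=(\lambda,\lambda^\gamma)$. If $e_1^\circ,e_2^\circ$ are linearly independent, then $P=I$ and $\alpha_j=\alpha(e_j)$ for either ordering of the sides. Otherwise $H_1\ne H_2$, $\alpha(e_1)=\alpha(e_2)$, and the axes are in general position. In both cases $P_\infty=I$ for $\gamma\ne\gamma_0$, $T_1/T_2\to0$ for $\gamma>\gamma_0$, and $T_2/T_1\to0$ for $\gamma<\gamma_0$. So the limit is the same for all $\gamma$ on each side of $\gamma_0$. By Proposition \ref{prop}(iii), it has the covariance of a multiple of $B_{\cH_1,\cH_2}$, with $\cH_1>\cH_2$ for $\gamma>\gamma_0$ and $\cH_1<\cH_2$ for $\gamma<\gamma_0$. \hfill$\Box$

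\medskip
In the LRD range, Gaussianity of $X$ is not essential. Let $\Ap_k$ be the Appell polynomials of $X(0)$, defined by the formal identity $\sum_k\Ap_k(x)z^k/k!=\e^{zx}/\E\e^{zX(0)}$.

\begin{proposition}\label{appell}
Let $X$ be a moving average \eqref{MA} with $\sum_ta(t)^2=1$ satisfying {\rm(S)} or {\rm(C)}. Let $G=\sum_{k=m}^nc_k\Ap_k$ with $m\ge1$, $\E\vep(0)^{2n}<\infty$ and $m(Q-1)\le Q$. Then $d_N^{-1}S_N\limfdd c_mV_m$ along every regular sequence.
\end{proposition}

\noindent{\it Proof.} As in \cite{pils2017}, we use the diagonal expansion of Appell polynomials (see \cite[Ch.~14]{gks2012}). It writes $\Ap_k(X(t))$ as a finite linear combination of the sums
$$
\sum_{s_1,\dots,s_l\ {\rm distinct}}\ \prod_{i=1}^la(t-s_i)^{k_i}\Ap^\vep_{k_i}(\vep(s_i)),\qquad k_i\ge1,\quad k_1+\dots+k_l=k,
$$
where the term with $l=k$ has coefficient $1$. Here $\Ap_j^\vep$ are the Appell polynomials of $\vep(0)$, so the variables $\Ap^\vep_{k_i}(\vep(s_i))$ are centered. Multiply such a sum by $\phi_N(t)$ and add over $t$. If some $k_i\ge2$, the second moment of the result is at most
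$$
C\sum_{t,t'}|\phi_N(t)\phi_N(t')|\sum_sa(t-s)^2a(t'-s)^2\le C\bar N=o(d_N^2).
$$
The term with $l=k$ gives the multilinear form
$$
U_k(\vep):=\sum_{\rm distinct}g_k(s_1,\dots,s_k)\prod_i\vep(s_i),\qquad g_k(s_1,\dots,s_k):=\sum_t\phi_N(t)\prod_ia(t-s_i).
$$
Since $\E U_k(\vep)^2\le k!\langle\phi_N,\bR_k\phi_N\rangle$, the terms with $k>m$ are negligible as in Step 1 above. The influence of a site $s$ on $U_m(\vep)$ is at most
$$
C\sum_{s_2,\dots,s_m}g_m(s,s_2,\dots,s_m)^2\le C\Big(\sum_t|\phi_N(t)a(t-s)|\Big)^2\le C\bar N=o(d_N^2).
$$
By the invariance principle \cite[Thm.~2.1]{moo2010}, the law of a normalized multilinear form of fixed degree with vanishing maximal influence is asymptotically unchanged when i.i.d.\ standardized inputs with a finite third moment are replaced by normal ones. It extends to infinite sums by truncation. For $m=1$, Lindeberg's theorem gives the same conclusion with two moments. So we may take $\vep$ normal. Then $\Ap_m=\He_m$ and Theorem \ref{main} applies. \hfill$\Box$

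\begin{remark}\label{limits}
The theorem fails if $\cE$ may have nonreal eigenvalues. For $\nu=2$ and $0<H<2$, the function $h(u)=|u|^{-H}(2+\cos(2\arg u+\log|u|))$ is homogeneous under a spiral scaling. For $N=(\lambda,\lambda)$ and $\log\lambda\to c$ modulo $2\pi$, the normalized sums of $X$ converge to the Gaussian RF with spectral density $|u|^{-H}(2+\cos(2\arg u+\log|u|-c))$. These densities are not proportional, so there is no scaling limit as $\lambda\to\infty$.

We have not treated matrices $\cE$ with Jordan blocks, functions $h$ or $R$ that are not strictly positive, or tightness under (C). For non-Gaussian $X$, we have not treated nonpolynomial $G$ or regime (R3). In particular, our results do not contain those of \cite{pils2021} for sign-changing coefficients, or the invariance principle of \cite{bdw2017}, whose innovations are dependent.
\end{remark}

\section{Proof of Lemma \ref{key}}

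We need two auxiliary facts. The set $\{\rho\le s\}$ has volume $2^\nu s^Q$. Hence $\rho^{-\chi}$ is integrable at $0$ if $\chi<Q$, and at infinity if $\chi>Q$. Under (S) put $f_k(w):=f^{*k}(Pw)$, where $f^{*k}$ is the $k$-fold convolution on $\R^\nu$. These functions have compact support, and $f_k=f_{k-1}*f_1$ because $\det P=1$.

\begin{lemma}\label{conv}
Assume {\rm(S)}.

{\rm(i)} If $\theta_k>0$, then $h_k$ is positive and continuous on $\R_0^\nu$, $h_k(s^Aw)=s^{-\theta_k}h_k(w)$, $f_k\le Ch_k$, and $f_k(w)\sim h_k(w)$ as $w\to0$.

{\rm(ii)} If $\theta_k=0$, then $f_k\le C(1+\log_+(1/\rho))$, and $f_k(w)\sim\langle h_{k-1}h^\circ\rangle_{\{1,\dots,\nu\}}\log(1/\rho(w))$ as $w\to0$.

{\rm(iii)} If $\theta_k<0$, then $f_k$ is bounded and $\sum_t|r(t)|^k<\infty$.
\end{lemma}

\noindent{\it Proof.} (i) For $k=1$ this is Lemma \ref{basis}. We use induction and the identity $\theta_{k-1}+1=Q+\theta_k$. If $w_n\to w\neq0$ and $s_n\to\infty$, then
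$$
s_n^{-\theta_k}f_k(s_n^{-A}w_n)=\int s_n^{-\theta_{k-1}}f_{k-1}(s_n^{-A}y)\;s_n^{-1}f_1(s_n^{-A}(w_n-y))\,\d y .
$$
The integrand converges a.e.\ to $h_{k-1}(y)h^\circ(w-y)$ and is at most $C\rho(y)^{-\theta_{k-1}}\rho(w_n-y)^{-1}$. The two singularities of this bound stay apart and have exponents less than $Q$, while its exponent at infinity exceeds $Q$. By Vitali's theorem the integral tends to $h_k(w)<\infty$. The same argument with $h_{k-1},h^\circ$ in place of $f_{k-1},f_1$ gives continuity of $h_k$. Positivity, homogeneity and $f_k\le Ch_k$ are immediate.

(ii) Split $f_k(w)=\int f_{k-1}(y)f_1(w-y)\d y$, with $K$ large. By scaling, the region $\rho(y)\le K\rho(w)$ contributes $O_K(1)$. On the rest the integrand is at most $C\rho(y)^{-Q}\1(\rho(y)\le C)$. This gives the upper bound, and shows that the part with $\rho(y)\ge1/K$ is $O_K(1)$. For $K\rho(w)<\rho(y)<1/K$ the integrand is $(1+\epsilon)h_{k-1}(y)h^\circ(y)$, with $\epsilon\to0$ uniformly as $K\to\infty$. The function $h_{k-1}h^\circ$ is homogeneous of degree $-Q$, so its integral over $\{a<\rho\le a'\}$ is $\langle h_{k-1}h^\circ\rangle_{\{1,\dots,\nu\}}\log(a'/a)$.

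(iii) Here $k\ge2$ and $k/(k-1)<Q$, so $f\in L^{k/(k-1)}$. Apply the inequalities of Young and Hausdorff--Young. \hfill$\Box$

\medskip
The second fact serves both assumptions. Let $\sigma_1,\dots,\sigma_\nu$ be positive sequences that all tend to $0$, or all tend to $\infty$, and put $\Sigma:=\diag(\sigma_j^{\alpha_j})$. Let $g^\circ$ be positive and continuous on $\R^\nu_0$ with $g^\circ(s^Ay)=s^{-\chi}g^\circ(y)$, where $\chi>0$. Let $|g|\le Cg^\circ$, with $g\sim g^\circ$ at $0$ in the first case and at infinity in the second. Let $F_N$ vanish outside a fixed cube and converge uniformly to a continuous $F$. Put
$$
\mathcal J_N:=\int F_N(\Sigma^{-1}y)g(y)\,\d y .
$$

\begin{lemma}\label{asym}
{\rm(a)} Suppose that $\sigma_j/\sigma\to\upsilon_j\in[0,\infty]$ for some sequence $\sigma$. Put $J:=\{j:\upsilon_j=\infty\}$ and $J':=\{j:\upsilon_j>0\}$, and suppose that $\alpha_J<\chi<\alpha_{J'}$. Then
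$$
\frac{\sigma^\chi\mathcal J_N}{\prod_j\min(\sigma_j,\sigma)^{\alpha_j}}\to\int F\big((\min(1,\upsilon_j^{-\alpha_j})z_j)_j\big)\,g^\circ\big((\min(1,\upsilon_j^{\alpha_j})z_j)_j\big)\,\d z .
$$

{\rm(b)} Suppose that $\alpha_J=\chi$ for a proper subset $J$ of indices, and that $\overline\sigma/\underline\sigma\to\infty$, where $\overline\sigma:=\min_J\sigma_j$ and $\underline\sigma:=\max_{J^c}\sigma_j$. Put $b:=\prod_{j\notin J}\sigma_j^{\alpha_j}$. Then
$$
\frac{\mathcal J_N}{b\log(\overline\sigma/\underline\sigma)}\to\langle g^\circ\rangle_J\int_{\R^{J^c}}F(z)\,\d z .
$$
If $\sigma_j\to\infty$ and $g$ is bounded, this also holds for $J^c=\emptyset$, with $\underline\sigma=b=1$ and the integral read as $F(0)$.
\end{lemma}

\noindent{\it Proof.} (a) Substitute $y_j=\min(\sigma_j,\sigma)^{\alpha_j}z_j$. The normalized integrand converges a.e.\ and is at most $C\rho(z_{J'})^{-\chi}\1(|z_j|\le C,\ j\notin J)$. The integral of this bound over $\{s<\rho(z_{J'})\le2s\}$ is at most $Cs^{-\chi}\min(s^{\alpha_{J'}},s^{\alpha_J})$. This is summable over dyadic $s$, so dominated convergence applies.

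(b) The shell $\{s<\rho(y)\le2s\}$ contributes to $\mathcal J_N$ at most
$$
Cs^{-\chi}\prod_j\min(s,\sigma_j)^{\alpha_j}\le Cb\min(1,s/\underline\sigma,\overline\sigma/s)^{\min_j\alpha_j}.
$$
So the region outside $\{K\underline\sigma<\rho(y)\le\overline\sigma/K\}$ contributes $O_K(b)$. If $J^c=\emptyset$, use the boundedness of $g$ on $\{\rho\le K\}$.

In the remaining region, on the support of $F_N(\Sigma^{-1}y)$, we have $\rho(y_{J^c})\le C\underline\sigma\le C\rho(y)/K$ and $\rho(\Sigma^{-1}y_J)\le1/K$. Thus $\rho(y)=\rho(y_J)$ for large $K$, and
$$
g(y)=(1+\epsilon)g^\circ(y_J),\qquad F_N(\Sigma^{-1}y)=F(\Sigma^{-1}y_{J^c})+\epsilon',
$$
where $\epsilon,\epsilon'\to0$ uniformly when we pass to the limit first in $N$ and then in $K$. Finally, by homogeneity, the integral of $g^\circ$ over $\{y\in\R^J:a<\rho(y)\le a'\}$ equals $\langle g^\circ\rangle_J\log(a'/a)$. \hfill$\Box$

\medskip
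\noindent{\it Proof of Lemma \ref{key}(i),(ii) under {\rm(C)}.} Put $\tilde r(y):=r(\lceil P^{-\top}y\rceil)$. By \eqref{reduce},
$$
|\tilde r(y)|^k\le C(1+\rho(y))^{-k\beta}\le C\int_1^\infty s^{-k\beta}\1(\rho(y)\le s)\frac{\d s}s .
$$
We have $P^{-\top}\Lambda=\Lambda P_N^{-\top}$, and $P_N$, $P_N^{-1}$ are bounded. Bounding the norm by the largest row sum gives
$$
\|\bR_k\|\le\int_{|y_j|\le CN_j\ \forall j}|\tilde r(y)|^k\d y\le C\int_1^\infty s^{-k\beta}\prod_j\min(s^{\alpha_j},N_j)\frac{\d s}s=C\bar NM_k .
$$
This is (i). Next, $\langle\phi_N,\bR_m\phi_N\rangle=\bar N\int F_N(\Lambda^{-1}y)\tilde r(y)^m\d y$, where
$$
F_N(z):=\bar N^{-1}\sum_t\phi_N(t)\phi_N(t+\lceil\Lambda P_N^{-\top}z\rceil)\to\phi^\star(P_\infty^{-\top}z)=\psi^\star(z)
$$
uniformly, with supports in a fixed cube. Apply Lemma \ref{asym} with $\sigma_j=T_j$, $g=\tilde r^m$, $\chi=m\beta=Q-\theta_m$ and $J=I_+$. In (R1), part (a) with $\sigma=T$ gives \eqref{G1}. In (R2), part (b) gives \eqref{G2}, since $\int_{\R^{I_-}}\psi^\star=\int_{\R^{I_+}}\bar\psi^2$.

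\medskip
\noindent{\it Proof of Lemma \ref{key}(i),(ii) under {\rm(S)}.} Let $\mu_{k,N}$ be the image of $f^{*k}(u)\d u$ under $u\mapsto\Lambda u$, so that
$$
\int F\,\d\mu_{k,N}=\int F(P_N\Lambda w)f_k(w)\,\d w .
$$
In all three cases of Lemma \ref{conv} we have $f_k(w)\le C\int_1^\infty s^{\theta_k-1}\1(\rho(w)\le C/s)\d s$. The preimage of a unit cube $\Delta$ under $w\mapsto P_N\Lambda w$ lies in a rectangle with sides $C/N_j$. Therefore, uniformly in $\Delta$,
\begin{equation}\label{cube}
\mu_{k,N}(\Delta)\le C\int_1^\infty s^{\theta_k}\prod_j\min(s^{-\alpha_j},1/N_j)\frac{\d s}s=CM_k .
\end{equation}

For (i) we follow Gallagher's proof of the large sieve \cite{gal1967}. Let $\xi$ be a real vector indexed by $\Z^\nu\cap\Lambda(0,L]^\nu$, and let $\Psi(v):=\sum_t\xi(t)\e^{\i v\cdot\Lambda^{-1}t}$. Sum over the unit lattice cubes $\Delta$ that meet $\Lambda[-k\pi,k\pi]^\nu$. By \eqref{cube} and the Sobolev inequality on $\Delta$,
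$$
\langle\xi,\bR_k\xi\rangle=\int|\Psi|^2\d\mu_{k,N}\le CM_k\sum_\Delta\sup_\Delta|\Psi|^2\le CM_k\sum_{|n|\le\nu}\sum_\Delta\int_\Delta|\partial^n\Psi|^2\d v .
$$
Each $\partial^n\Psi$ has coefficients bounded by $C|\xi(t)|$, and the cubes are covered by a bounded number of periods. By Parseval's identity the right-hand side is at most $C\bar NM_k\sum_t\xi(t)^2$.

For (ii), write $\langle\phi_N,\bR_m\phi_N\rangle=\bar N^2\int|\Phi_N|^2\d\mu_{m,N}$, with $\Phi_N$ as in \eqref{Phi}. Outside $\Pi^\nu$, $f^{*m}$ is bounded and has compact support. So the region outside $\Lambda\Pi^\nu$ contributes $O(\bar N)=o(d_N^2)$, by Parseval's identity. On $\Lambda\Pi^\nu$ the Dirichlet kernel bound gives $|\Phi_N(v)|^2\le C\prod_j(1+v_j^2)^{-1}$. By \eqref{cube} and \eqref{dN}, the part of this region with $|v|>K$ contributes at most $Cd_N^2/K$.

Let $\zeta_K$ be continuous cutoff functions of compact support that equal $1$ for $|v|\le K$ and increase to $1$. It now suffices to find the limit of $\bar N^2d_N^{-2}\int F_N(\Lambda w)f_m(w)\d w$ for
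$$
F_N(z):=(\zeta_K|\Phi_N|^2)(P_Nz)\to F(z):=(\zeta_K|\hat\phi|^2)(P_\infty z),
$$
and then to let $K\to\infty$. The limits are bounded in $K$, by (i), and monotone convergence applies to them.

If $\theta_m>0$, apply Lemma \ref{asym} with $\sigma_j=1/T_j$, $g=f_m$, $\chi=\theta_m$ and $J=I_-$. In (R1), part (a) with $\sigma=1/T$ gives \eqref{G1}. In (R2), part (b) gives $\langle h_m\rangle_{I_-}\int_{\R^{I_+}}|\hat\psi|^2$, which is \eqref{G2} by Plancherel's theorem. If $\theta_m=0$, substitute $w=\Lambda^{-1}z$ and note that
$$
|\log\rho(\Lambda^{-1}z)+\log T^+|\le C\sum_j\big|\log|z_j|\big| .
$$
By Lemma \ref{conv}(ii) and dominated convergence, the limit is $\langle h_{m-1}h^\circ\rangle_{I_+}\int F$. This again gives \eqref{G2}.

\medskip
\noindent{\it Proof of Lemma \ref{key}(iii).} Summability follows from Lemma \ref{conv}(iii) under (S), and from $m\beta>Q$ under (C). For positivity, it suffices to find a covariance function $r_0\ge0$, with $r_0(0)>0$, whose spectral measure is dominated by that of $r$. Domination passes to convolution powers, so for every cube $K$,
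$$
\sum_{t,t'\in K}r(t-t')^m\ge\sum_{t,t'\in K}r_0(t-t')^m\ge r_0(0)^m\#K ,
$$
and hence $\sum_tr(t)^m\ge r_0(0)^m$.

Under (S), take the spectral density $c\prod_j(1-|u_j|/\delta)_+$ with $c,\delta$ small. Under (C), take $r_0=c\,(r*q)$, where $q(t):=\exp(-\epsilon|t|_1)$ and $|t|_1:=\sum_j|t_j|$. The Fourier transform of $q$ is positive and bounded, so domination holds for small $c$. The negative part $r_-$ of $r$ has finite support, while its positive part $r_+$ is not summable. Therefore, for small $\epsilon$ and all $t$,
$$
\frac{(r*q)(t)}{q(t)}\ge\sum_sr_+(s)\e^{-\epsilon|s|_1}-\sum_sr_-(s)\e^{\epsilon|s|_1}>0 .
$$
This completes the proof of Lemma \ref{key}. \hfill$\Box$

\end{document}
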